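\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\begin{document}
\title[An analytic bound for the univalent Bloch--Landau constant]
{An analytic proof of the lower bound $0.619$ for the univalent
Bloch--Landau constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\U$ be the infimum of the inradius of $f(\D)$ over the univalent
functions on the unit disk with $\abs{f'(0)}=1$. Wikstr\"om recently showed
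that $\U\ge0.619$, using an interval certificate with about ten million
cells. We prove $\U>0.619$ without computer assistance. The main step is to
modify Landau's normalization by a penalty on the Schwarzian derivative. It
then suffices to study the omitted values in pairs, by means of the area
theorem and a Sturm comparison. The remaining inequalities involve one real
variable and follow by concavity from their values at a few points.
\end{abstract}
\maketitle

\section{Introduction}
Write $R_f$ for the supremum of the radii of the disks lying in $f(\D)$,
where $f$ is univalent in the unit disk $\D$. The \emph{univalent
Bloch--Landau constant} is
\[
 \U=\inf\left\{\frac{R_f}{\abs{f'(0)}}: f\text{ univalent in }\D\right\}.
\]
The estimate $\U>0.566$ goes back to Landau~\cite{Landau}. Work of
Reich~\cite{Reich}, Jenkins~\cite{Jenkins} and others led to Skinner's bound
$0.57088$~\cite{Skinner}. In 2026 Wikstr\"om~\cite{Wik} made a much larger
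advance by allowing the center of the disk to move. He obtained $\U\ge0.592$
by hand, and $0.619\le\U<0.6562681$ by computer. His proof of the bound
$0.619$ uses a $3\times3$ Grunsky matrix and the coefficients
$a_3,\dots,a_6$. It rests on nearly $10^6$ certificates, found by
semidefinite programming and checked in interval arithmetic on about $10^7$
cells. We know of no other proof, and our purpose is to give an analytic one.

\begin{theorem}\label{thm:main}
We have $\U>0.619$.
\end{theorem}

Since $R_f\ge\U\abs{f'(0)}$ for every univalent $f$, this contains
Theorem~1.1 and both parts of Theorem~1.2 in~\cite{Wik}. No result of that
paper is used. Its upper bound is a separate construction, which we do not
revisit.

The idea is as follows. Invert the omitted set of a normalized function, and
enclose the resulting compact set in the smallest possible disk. If this
disk has radius $T$, then its exterior corresponds to a disk of radius at
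least $1/T$ in the image. So no formula for the center is needed. The
enclosing circle is determined by a diameter or by an acute triangle with
vertices in the set, and we estimate the sides of this triangle one at a
time.

With Landau's normalization, which gives $a_2=0$ and $\abs{a_3}\le1/3$, this
plan meets an obstacle. The function $z(1+\frac23z^2+z^4)^{-1/2}$ has such
coefficients and omits $\pm\sqrt{3/8}=\pm0.6123\ldots$. However, along the
imaginary axis its conformal radius decreases only to fourth order, while
its invariant Schwarzian derivative decreases in modulus to second order. We
therefore maximize
\begin{equation}\label{eq:J}
 J(f)=\log\abs{f'(0)}-\tfrac1{10}\abs{S_f(0)/6}^2,
 \qquad S_f=(f''/f')'-\tfrac12(f''/f')^2,
\end{equation}
in place of $\abs{f'(0)}$. The second-order condition at the maximum rules
out sides close to a diameter. The first-order condition supplies a gradient
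of the conformal radius, which pays for the penalty on the other long sides.

Translating the disk is Wikstr\"om's idea. Lemma~\ref{lem:area} is a
classical area inequality of Garabedian--Schiffer type
\cite{GS}, \cite[Chapter~4]{Pommerenke}, and we include its proof. Arguing at
the maximum of a modified density follows Landau and Ahlfors~\cite{Ahlfors},
and the enclosing circle is used as in Jung's theorem~\cite{Jung}. Converting
a Schwarzian bound into a differential inequality for the square root of the
conformal radius is also a known technique; compare Chuaqui and
Osgood~\cite{CO}. What appears to be new is the functional~\eqref{eq:J} and
its combination with Lemma~\ref{lem:growth}.

Section~\ref{sec:pairs} contains the two lemmas on pairs of omitted values,
and Section~\ref{sec:normalization} the normalization. In
Section~\ref{sec:bound} we deduce Theorem~\ref{thm:main} from a statement
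about a single chord, which is proved in Section~\ref{sec:chords}. Two
elementary estimates are placed in Appendix~\ref{app:scalar}. The proof is
not free of arithmetic. Apart from the rounding of constants, it needs two
small tables, which can be checked on a pocket calculator.

\subsection*{Tool disclosure}
This paper was written by Claude, an AI model made by Anthropic. No numerical
software was used, and the arithmetic has not been checked by a program.

\section{Pairs of omitted values}\label{sec:pairs}

Let
\begin{equation}\label{eq:g}
 g(\zeta)=\zeta-a-\frac B\zeta-\frac P{\zeta^2}-\frac Q{\zeta^3}-\cdots
\end{equation}
be univalent in $\abs\zeta>1$, and suppose that $g$ omits the two distinct
points $m\pm i\delta$. Put $d=\delta^2/2$ and $M=m+a$. Expansion at infinity
gives $\sqrt{(g-m)^2+\delta^2}=\zeta-M+\sum_{n\ge1}c_n\zeta^{-n}$, where
\begin{equation}\label{eq:c}
 c_1=d-B,\qquad c_2=dM-P,\qquad c_3=d(M^2+B)-\tfrac12d^2-Q.
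\end{equation}
A rotation $g(\zeta)\mapsto e^{-i\theta}g(e^{i\theta}\zeta)$ preserves each
$\abs{c_n}$ and can be used to make $\delta>0$. When $\delta>0$ we write
\begin{equation}\label{eq:notation}
 M=\mu+i\nu,\qquad B=p+iq,\qquad \beta=\Real a,\qquad \eta=\Imag m,\qquad
 w=1-d+p.
\end{equation}

\begin{lemma}\label{lem:area}
We have $\sum n\abs{c_n}^2\le1$. If $\delta>0$, then
\begin{equation}\label{eq:ball}
 \tfrac12q^2+\abs{c_2}^2+\tfrac32\abs{c_3}^2\le w
 \qquad\text{and}\qquad d^2\nu^2\le0.368\,w .
\end{equation}
\end{lemma}
\begin{proof}
We may assume $\delta>0$. For real $\lambda$ put
\[
 \Phi(u)=\sqrt{(u-m)^2+\delta^2},\qquad
 V(u)=\Imag\Phi(u)+\lambda\log\frac{\abs{u-m+\Phi(u)}}{\delta}.
\]
Changing the sign of $\Phi$ changes the sign of $V$. Hence $V^2$ is
single-valued and continuous in $\C$. It is subharmonic off the two branch
points, and therefore everywhere. So its gradient has non-negative flux
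through the Jordan curve $g(\abs\zeta=r)$. Equivalently, the mean of
$(V\circ g)^2$ over $\abs\zeta=r$ increases with $r$. Now
\[
 V(g(\zeta))=\lambda\log\frac{2\abs\zeta}\delta-\nu
   +\Imag\Bigl(\zeta+\sum_{n\ge1}\gamma_n\zeta^{-n}\Bigr),
 \qquad \gamma_1=c_1-i\lambda M,
\]
and $\gamma_n=c_n$ when $\lambda=0$. Compute the mean by Parseval's formula,
differentiate, and let $r\searrow1$. The result is
\[
 \sum n\abs{\gamma_n}^2\le1-2\lambda\nu+2\lambda^2\log(2/\delta).
\]
For $\lambda=0$ this is the first assertion. It implies the first inequality
in~\eqref{eq:ball}, because $\abs{c_1}^2\ge1-2w+q^2$. For general $\lambda$
we use $\abs{\gamma_1}^2\ge2\Real\gamma_1-1=1-2w+2\lambda\nu$ and obtain
$w-2\lambda\nu+\lambda^2\log(2/\delta)\ge0$. Thus
$\nu^2\le w\log(2/\delta)$. Finally,
$d^2\log(2/\delta)=\frac12d^2\log(2/d)\le1/e<0.368$.
\end{proof}

Next we apply the inequality $\abs{c_1}\le1$ at every point of a circular arc
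running between the two omitted values.

\begin{lemma}\label{lem:growth}
Suppose that $\delta>0$ and $\mu\ge0$, and that $F(z)=1/g(1/z)$ is
holomorphic in $\D$ with $(1-\abs z^2)\abs{F'(z)}\le L$. For $t>0$ put
$C=\cosh(t/\sqrt2)$ and $S=\sinh(t/\sqrt2)$. Then
\begin{equation}\label{eq:growth}
 (\delta C+\sqrt2\mu S)^2-8S^2\le
 L\Bigl(\bigl(\delta\cos t+(\mu-\beta)\sin t\bigr)^2+\eta^2\sin^2t\Bigr).
\end{equation}
\end{lemma}
\begin{proof}
The cotangent is a covering of the sphere minus $\{\pm i\}$. So there is a
univalent function $\xi$ on $\D$ with $1/F=m+\delta\cot\xi$ and $\xi(0)=0$,
and $\xi(z)=\delta(z+Mz^2+\cdots)$. Let $\omega(t)$ be the conformal radius
of $\xi(\D)$ at a real point $t$ of this domain, and let
\[
 \xi_t(z)=\omega\bigl(z+kz^2+(k^2+\sigma)z^3+\cdots\bigr),
 \qquad \omega=\omega(t),
\]
map $\D$ conformally onto $\xi(\D)-t$. The function
$\omega\cot\xi_t(1/\zeta)=\zeta-k-(\sigma+\omega^2/3)/\zeta+\cdots$ is
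univalent, by the addition formula for the cotangent, and it omits
$\pm i\omega$. Lemma~\ref{lem:area} gives $\abs{\omega^2/6-\sigma}\le1$.
Expanding $(1-\abs z^2)\abs{\xi_t'(z)}$ at the point where
$\xi_t(z)=\omega h$, with $h$ real, we find
\[
 \log\omega(t+\omega h)=\log\omega+2h\Real k
  +\bigl(\Real(3\sigma-k^2)-1\bigr)h^2+O(h^3).
\]
Hence $\omega(0)=\delta$ and $\omega'(0)=2\mu$, and $N=\sqrt\omega$ satisfies
\[
 N''=\frac{(\Imag k)^2+3\Real\sigma-1}{N^3}\ge\frac N2-\frac4{N^3}.
\]

We may assume that the left side of~\eqref{eq:growth} is positive. Then the
solutions $y_\pm=\delta^{-1/2}\bigl(\delta C+\sqrt2(\mu\pm2)S\bigr)$ of
$y''=y/2$ are positive on $[0,t]$. Their Wronskian has modulus $4$, so
$N_0=\sqrt{y_+y_-}$ solves $N_0''=N_0/2-4/N_0^3$ (Pinney's
formula~\cite{Pinney}), with the same initial data as $N$. The right side of
this equation increases with $N_0$. Therefore $(N-N_0)''\ge\chi\,(N-N_0)$ for
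a continuous function $\chi\ge0$, and Sturm comparison gives $N\ge N_0$ as
long as we remain in $\xi(\D)$. The conformal radius tends to zero at a
boundary point, so $[0,t]\subset\xi(\D)$. Thus $\delta\omega(t)$ is at least
the left side of~\eqref{eq:growth}.

On the other hand, $dF/d\xi=\delta(\delta\cos\xi+m\sin\xi)^{-2}$, so the
hypothesis on $F'$ gives $\delta\omega(t)\le L\abs{\delta\cos t+m\sin t}^2$.
Since $m=\mu-\beta+i\eta$, this is the right side.
\end{proof}

\section{A penalized Landau normalization}\label{sec:normalization}

\begin{lemma}\label{lem:normalization}
There is a univalent function $F(z)=z+az^2+\cdots$ on $\D$ with the following
properties. Write $g(\zeta)=1/F(1/\zeta)$ as in~\eqref{eq:g}, and put
\[
 s=\abs B,\qquad y=\tfrac19-s^2,\qquad L=e^{y/10}.
\]
Then $s\le1/3$, $R_F\le L\,\U$ and $(1-\abs z^2)\abs{F'(z)}\le L$. Moreover
\begin{gather}
 a=0.4\,\bar BP,\label{eq:first}\\
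 \Real\bigl(a^2+(3+0.4s^2)B-2\bar BQ\bigr)\le1+1.6\abs P^2-0.4s^2.
 \label{eq:second}
\end{gather}
Every rotation $e^{-i\theta}F(e^{i\theta}z)$ has the same properties.
\end{lemma}
\begin{proof}
Let $\mathcal F$ be the family of univalent $f$ with $f(0)=0$ and $R_f\le\U$.
If $\phi$ is an automorphism of $\D$, then $f\mapsto f\circ\phi-f(\phi(0))$
preserves $\mathcal F$. By the definition of $\U$, each $f\in\mathcal F$
therefore satisfies $(1-\abs z^2)\abs{f'(z)}\le1$, and
$\sup_{\mathcal F}\abs{f'(0)}=1$. By Hurwitz's theorem $R_f$ is lower
semicontinuous, so the part of $\mathcal F$ where $\abs{f'(0)}\ge1/2$ is
compact.

In particular some $f_0\in\mathcal F$ has $f_0'(0)=1$. Expanding
$(1-\abs z^2)\abs{f_0'(z)}\le1$ at zero shows that its coefficients satisfy
$a_2=0$ and $\abs{a_3}\le1/3$, whence $J(f_0)\ge-1/90$. So $J$ attains its
maximum over $\mathcal F$ at some $f$, and $J(f)\ge-1/90$. Put $F=f/f'(0)$.
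Direct expansion gives
\[
 \log F'(z)=2az+(a^2+3B)z^2+\cdots,\qquad
 \tfrac16S_F(z)=B+4Pz+(10Q-2B^2)z^2+\cdots.
\]
Thus $J(f)\ge-1/90$ means $\abs{f'(0)}\ge1/L$. Together with
$\abs{f'(0)}\le1$, this proves the first three claims.

By maximality and the invariance of $\mathcal F$, the function
\[
 \log\bigl((1-\abs z^2)\abs{F'(z)}\bigr)
  -\tfrac1{10}(1-\abs z^2)^4\abs{S_F(z)/6}^2
\]
is largest at $z=0$. Its terms of order one and two are
\[
 \Real\Bigl((2a-0.8\bar BP)z+\bigl(a^2+(3+0.4s^2)B-2\bar BQ\bigr)z^2\Bigr)
  -\bigl(1+1.6\abs P^2-0.4s^2\bigr)\abs z^2 .
\]
This gives~\eqref{eq:first} and~\eqref{eq:second}. Rotations preserve both
$\mathcal F$ and $J$.
\end{proof}

\section{The lower bound}\label{sec:bound}

From now on we assume $\U\le0.619$ and seek a contradiction. Take $F$ and $g$
from Lemma~\ref{lem:normalization}. The set $E$ omitted by $g$ is compact and
contains $0$. Let $\overline D(o,T)$ be the smallest closed disk containing
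$E$. The map $u\mapsto1/u$ sends its exterior into $F(\D)$. Since $R_F$ is
finite, the image is not a half-plane. So $\abs o<T$, and the image is a disk
of radius $T/(T^2-\abs o^2)\ge(T^2-\abs o^2)^{-1/2}$. As
$0.619^{-2}>2.6098$, it follows that $T^2-\abs o^2\ge2.6098\,e^{-y/5}$.

By a \emph{chord} we mean a segment joining two points of $E$ on the circle
$\abs{u-o}=T$. When discussing a chord we rotate $F$ so that the endpoints
are $m\pm i\delta$ with $\delta>0$, and we use the
notation~\eqref{eq:notation}. Then $\eta=\Imag o$, and so
\begin{equation}\label{eq:T}
 T^2\ge2.6098\,e^{-y/5}+\eta^2 .
\end{equation}
The number $\mu$ is the signed distance from the point $-a$ to the line of
the chord. A further rotation by $\pi$ reverses its sign.

\begin{proposition}\label{prop:chord}
No chord with $\mu\ge0$ satisfies either of the following conditions:
\begin{enumerate}
\item[(a)] $\delta\ge T\sin84^\circ$;
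\item[(b)] $\delta\ge T\sin35^\circ$ and $\delta^2+\mu^2\ge T^2$.
\end{enumerate}
\end{proposition}

We postpone the proof to Section~\ref{sec:chords}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since the enclosing disk is minimal, either some chord is a diameter or three
chords form an acute triangle. By part~(a) of the proposition we are in the
second case, and all three angles $\theta_j$ are less than $84^\circ$. The
side opposite $\theta_j$ has half-length $\delta_j=T\sin\theta_j$ and lies at
distance $T\cos\theta_j$ from $o$. Define $\mu_j$ by rotating the outer
normal of this side to the positive real direction. Computing the area of the
triangle from $-a$ and from $o$ gives
\[
 \sum\delta_j\mu_j=\sum\delta_j\,T\cos\theta_j .
\]
So some side, with opposite angle $\theta$, has $\mu\ge T\cos\theta$. For
this side $\delta^2+\mu^2\ge T^2$, and part~(b) forces $\theta<35^\circ$. The
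other two angles are less than $84^\circ$. Hence $\theta>12^\circ$, and their
difference $\psi$ satisfies $\abs\psi<\theta-12^\circ$.

With a suitable sign for $\psi$, the third vertex is $m-V$, where
$V=T(\cos\theta+e^{i\psi})$. For the other two sides, the quantities $d$ and
$M$ in~\eqref{eq:c} are
\[
 d_\pm=-\tfrac18(V\pm i\delta)^2,\qquad M_\pm=M-\tfrac12V\pm\tfrac i2\delta .
\]
We average the two inequalities $\abs{d_\pm-B}^2+2\abs{d_\pm M_\pm-P}^2\le1$
of Lemma~\ref{lem:area}. With $v=\abs V$, the parallelogram law gives
\[
 \abs[\Big]{\frac{V^2-\delta^2}8+B}^2+\frac{\delta^2v^2}{16}
 \Bigl(1+\frac18\abs[\Big]{4M-V-\frac{\delta^2}V}^2\Bigr)\le1 .
\]
Since $\delta\le v\le T(1+\cos\theta)$, we have $v+\delta^2/v\le2T$, while
$\Real M\ge T\cos\theta$. Also $(v^2-\delta^2)/8\ge\frac12T^2\cos^2\theta>s$.
Therefore
\begin{equation}\label{eq:thin}
 \Bigl(\frac{v^2-\delta^2}8-s\Bigr)^2+\frac{\delta^2v^2}{16}
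 \Bigl(1+\frac{T^2}2(2\cos\theta-1)^2\Bigr)\le1 .
\end{equation}
But for $12^\circ\le\theta\le35^\circ$ and $\abs\psi\le\theta-12^\circ$ the
left side exceeds $1$, as shown in Appendix~\ref{app:thin}.
\end{proof}

\section{Excluding a chord}\label{sec:chords}

We now prove Proposition~\ref{prop:chord}. Suppose that a chord with
$\mu\ge0$ satisfies (a) or~(b). Lemma~\ref{lem:growth} bounds $\beta$ from
above, while \eqref{eq:first} and~\eqref{eq:c} give
\begin{equation}\label{eq:beta}
 2.5\beta=\Real(\bar BP)=d(\mu p+\nu q)-\Real(\bar Bc_2).
\end{equation}
These facts are incompatible when $\mu\ge0.22\delta$. For smaller $\mu$ we
also need~\eqref{eq:second}. Note that $w\ge0$ gives $d\le1+p\le4/3$.

\subsection{\texorpdfstring{The range $\mu\ge0.22\delta$}{The first range}}
Here (a) implies (b), so we assume (b). Write
\[
 \bigl(\delta,\min(\mu,\delta\cot35^\circ)\bigr)=\rho\,(\delta_0,\mu_0),
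 \qquad \rho>0,\quad \delta_0^2+\mu_0^2=2.55 .
\]
Then $0.34\le\mu_0\le1.31$, and $\mu=\rho\mu_0$ unless $\mu_0>1.3$. The
vector on the left has length at least $T$. With $\sigma=s^2/10$, we therefore
get from~\eqref{eq:T} that
\begin{equation}\label{eq:rho}
 \rho^2\ge e^{2\sigma}(1+\eta^2/2.61).
\end{equation}
We estimate $\beta/\rho+0.288s^2$ from both sides.

\smallskip\noindent\emph{The upper estimate.}
Choose $t$ according to $\mu_0$ from Table~\ref{tab:medium}, and put
\[
 Z=\sqrt{(\delta_0C+\sqrt2\mu_0S)^2-8S^2},\qquad
 \Gamma_t(\mu_0)=\delta_0\cot t+\mu_0-e^{-1/180}\frac Z{\sin t}.
\]
As a function of $(\delta_0,\mu_0)$, the quantity $Z$ is concave and
increases with $\delta_0$, while $\Gamma_t$ is convex and decreases with
$\delta_0$. Since $\delta_0=(2.55-\mu_0^2)^{1/2}$ is concave, $Z$ is a
concave and $\Gamma_t$ a convex function of $\mu_0$. In each row of the table
$Z\ge0.8$ at the endpoints, hence throughout. Also
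$\delta_0\cot t+\mu_0>0.5$. The classical area theorem gives $2\abs P^2\le1$,
so $\abs\beta\le0.283s<0.1$.

Inequality~\eqref{eq:growth} holds with $\rho\mu_0$ in place of $\mu$. This
needs proof only for $t=2$. There, after moving the $\eta$-term to the left
and taking square roots, the left side grows with $\mu$ at a rate of at least
$\sqrt2S>2$, and the right side at a rate of at most $\sqrt L$. So $\mu$ may
be lowered.

Now divide~\eqref{eq:growth} by $\rho^2$. Using~\eqref{eq:rho},
$L\sin^2t\le8S^2/2.61$ and $L=e^{1/90-\sigma}$, we obtain
\[
 e^\sigma Z^2+16S^2\sinh\sigma\le
 e^{1/90}\sin^2t\,\bigl(\delta_0\cot t+\mu_0-\beta/\rho\bigr)^2 .
\]
The left side is at least $Z^2+\sigma(Z^2+16S^2)\ge Z^2+8\sigma SZ$. This is
at least $(Z+2.9\sigma\sin t)^2$, because $8S\ge5.95\sin t$, $Z\ge0.8$ and
$\sigma\le1/90$. Taking square roots gives
\begin{equation}\label{eq:upper}
 \beta/\rho+0.288s^2\le\Gamma_t(\mu_0).
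\end{equation}

\smallskip\noindent\emph{The lower estimate.}
Put $d_0=\delta_0^2/2$ and $D=d_0-1=0.275-\mu_0^2/2$. We claim that
\begin{equation}\label{eq:lower}
 \beta/\rho+0.288s^2\ge G(\mu_0)\coloneqq
 \begin{cases}
 0.4\bigl(\mu_0d_0D+\frac15\max(D,0)^2\bigr),&\mu_0\le0.88,\\
 -0.07,&\mu_0>0.88.
 \end{cases}
\end{equation}
The second case follows from $\abs\beta\le0.283s$. In the first case,
\eqref{eq:ball} and the inequality between the arithmetic and geometric means
give
\[
 s\abs{c_2}\le0.55\bigl(w-\tfrac12q^2\bigr)+0.455s^2,\qquad
 d\abs{\nu q}\le0.15w+0.615q^2 .
\]
Insert these bounds in~\eqref{eq:beta}, and use $\rho\ge1$, $w=1-d+p$ and
$d\ge d_0(1+s^2/5)$. Then
\begin{align*}
 2.5\beta/\rho+0.72s^2
 &\ge(\mu_0p+0.7)d-0.7(1+p)+0.265s^2-0.34q^2\\
 &\ge\mu_0d_0D+(\mu_0d_0-0.7)(p-D)+\kappa s^2-0.34q^2,
\end{align*}
where $\kappa=0.265+(\mu_0p+0.7)d_0/5$. Recall that $p\ge D$.

If $D<0$, then $\mu_0d_0\ge0.7$ and $\kappa\ge0.34$, and the claim follows.
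If $D\ge0$, then $\kappa\ge0.4$ and $\mu_0d_0+\frac43D\ge0.7$, and the claim
follows from $0.4p^2-\frac43D(p-D)\ge\frac29D^2$. The two bounds involving
$\mu_0d_0$ need only be checked at the ends of their ranges, by concavity.

\smallskip
The function $G$ is concave on $[0.34,0.88]$. Indeed,
$(\mu_0d_0D)''=5\mu_0^3-4.65\mu_0$, and $(D^2/5)''\le0.4\mu_0^2$ in the range
$\mu_0^2\le0.55$ where $D\ge0$. Table~\ref{tab:medium} shows that
$\Gamma_t<G$ at both ends of each interval, and hence on all of it. This
contradicts \eqref{eq:upper} and~\eqref{eq:lower}.

\begin{table}[ht]
\caption{Upper bounds for $\Gamma_t$ and lower bounds for $G$ at the two ends
of each interval.}
\label{tab:medium}
\centering\small
\begin{tabular}{ccccrrrr}
\toprule
$\mu_0$&$t$&$C$&$\sqrt2S$&\multicolumn{2}{c}{$\Gamma_t\le$}
 &\multicolumn{2}{c}{$G\ge$}\\
\midrule
$[0.34,0.48]$&$0.45$&$1.051054$&$0.457632$&$0.0384$&$0.0352$&$0.0397$&$0.0376$\\
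$[0.48,0.64]$&$0.7$&$1.125022$&$0.728935$&$0.0344$&$0.0172$&$0.0376$&$0.0196$\\
$[0.64,0.80]$&$0.95$&$1.234238$&$1.023077$&$0.0157$&$-0.0187$&$0.0196$&$-0.0138$\\
$[0.80,0.88]$&$1.3$&$1.453102$&$1.490976$&$-0.0173$&$-0.0795$&$-0.0138$&$-0.0351$\\
$(0.88,1.10]$&$1.3$&$1.453102$&$1.490976$&$-0.0795$&$-0.089$&$-0.07$&$-0.07$\\
$[1.10,1.31]$&$2$&$2.178184$&$2.736598$&$-0.30$&$-0.26$&$-0.07$&$-0.07$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{\texorpdfstring{The range $\mu\le0.22\delta$}{The second range}}
Since $\delta^2\le8/3$, we have $\mu\le0.36$. Write $P=P_1+iP_2$, and put
\[
 u=\max(\mu,0.17),\qquad x=\tfrac13-p\ge0,\qquad z=d\mu,\qquad
 W=0.0285+\tfrac12u^2-0.826x .
\]
Because $2.61\cos^284^\circ<0.17^2$, each of (a) and (b) implies,
by~\eqref{eq:T}, that
\begin{equation}\label{eq:delta1}
 \delta^2\ge\delta_1^2+0.98\eta^2,\qquad\text{where }
 \delta_1^2=2.6098-0.522y-u^2 .
\end{equation}
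As $y\le\frac23x-q^2$, this gives $w\le W-0.26q^2$. So~\eqref{eq:ball} yields
\begin{equation}\label{eq:B}
 (z-P_1)^2+(d\nu-P_2)^2+1.5\abs{c_3}^2+0.76q^2\le W,\qquad
 d^2\nu^2\le0.368W .
\end{equation}
In particular $W\ge0$. This bounds $x$ from above, and we find
\begin{equation}\label{eq:p0}
 p\ge p_0\coloneqq0.298-0.61u^2,\qquad d\ge\tfrac12\delta_1^2\ge1+p_0\ge1.218 .
\end{equation}

\smallskip\noindent\emph{The second-order condition.}
Substituting $-2Q=2c_3+d^2-2dB-2dM^2$ and $d-p=1-w$ in~\eqref{eq:second}, and
using $\abs a^2\le0.02\abs P^2$, we get
\[
 3p-1+p(1-w)^2+0.4p^2-0.6p^3
 \le(2d-0.4-0.4p)q^2+2s\abs{c_3}+2ds\abs M^2+1.62\abs P^2 .
\]
Here $p(1-w)^2\ge p-\frac23W$ and $0.4p^2-0.6p^3\ge0.022-0.1x$. On the right,
$d\le1+p$ bounds the coefficient of $q^2$ by $2.14$, and
$2ds\abs M^2\le0.89\mu^2+0.202W$. Hence
\begin{equation}\label{eq:H}
 0.355\le4.1x+0.87W+0.89\mu^2+2.14q^2+\tfrac23\abs{c_3}+1.62\abs P^2 .
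\end{equation}

\smallskip\noindent\emph{The first-order condition.}
For $\mu\ge0.12$, Lemma~\ref{lem:growth} with $t=0.3$ gives
\begin{equation}\label{eq:slope}
 2.5\beta\le b+0.872y,\qquad\text{where } b=0.05-0.234\mu+0.37u^2;
\end{equation}
see Appendix~\ref{app:slope}. The left side equals $pP_1+qP_2$. Dividing by
$p$, we obtain
\begin{equation}\label{eq:S}
 P_1\le3b+\ell x+\frac{\abs{qP_2}-0.872q^2}p,\qquad\text{where }
 \ell=0.872+\frac{3b+0.291}p .
\end{equation}

\smallskip\noindent\emph{Completing squares.}
Take the constants $\alpha,\lambda,\Lambda,K,N$ from Table~\ref{tab:long}.
The listed bounds for $p$ and $\ell$ follow from~\eqref{eq:p0} and the
convexity of $b$. In every row we have $\Lambda>K$, $0.76\Lambda>2.14\alpha$,
and
\begin{equation}\label{eq:weights}
\begin{gathered}
 K\ge1.62\alpha+\frac{\lambda^2}{4p^2(0.76\Lambda-2.14\alpha)+3.488\lambda p},\\
 N\ge0.87\alpha+\Lambda+\frac{0.368K\Lambda}{\Lambda-K},\qquad
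 0.826N\ge4.1\alpha+\lambda\ell .
\end{gathered}
\end{equation}

\begin{table}[ht]
\caption{The weights, and lower bounds for $\mathcal L$ at the two ends of
each interval.}
\label{tab:long}
\centering\small
\begin{tabular}{cccccccccc}
\toprule
$\mu$&$p\ge$&$\ell\le$&$\alpha$&$\lambda$&$\Lambda$&$K$&$N$
 &\multicolumn{2}{c}{$\mathcal L\ge$}\\
\midrule
$[0,0.12]$&$0.28$&--&$1$&$0$&$3.5$&$1.62$&$5.48$&$0.098$&$0.008$\\
$[0.12,0.20]$&$0.273$&$2.3$&$1$&$0.9$&$5.2$&$2.21$&$7.5$&$0.006$&$0.016$\\
$[0.20,0.28]$&$0.25$&$2.26$&$1$&$3.5$&$11$&$4.3$&$14.6$&$0.011$&$0.025$\\
$[0.28,0.36]$&$0.218$&$2.4$&$0$&$1$&$2.35$&$0.91$&$2.91$&$0.006$&$0.019$\\
\bottomrule
\end{tabular}
\end{table}

Add $\alpha$ times~\eqref{eq:H}, $\lambda$ times~\eqref{eq:S} and $\Lambda$
times the first inequality in~\eqref{eq:B}, and move all terms to the left.
The terms in $c_3$ sum to at least $-0.075\alpha^2/\Lambda$. The terms in
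$q$, together with $-1.62\alpha P_2^2$, sum to at least $-KP_2^2$, and
\[
 \Lambda(d\nu-P_2)^2-KP_2^2\ge-\frac{K\Lambda}{\Lambda-K}\,d^2\nu^2
 \ge-\frac{0.368K\Lambda}{\Lambda-K}\,W .
\]
By~\eqref{eq:weights}, the terms in $W$ and $x$ now sum to at least
$-N(0.0285+u^2/2)$. Minimizing over $P_1$, we conclude that
$\mathcal L\le0$, where
\begin{multline*}
 \mathcal L=\alpha(0.355-0.89\mu^2)-\frac{0.075\alpha^2}\Lambda
   -N\bigl(0.0285+\tfrac12u^2\bigr)-3\lambda b\\
   +\lambda z-1.62\alpha z^2
   -\frac{(\lambda-3.24\alpha z)^2}{4(\Lambda-1.62\alpha)} .
\end{multline*}

We know that $(1+p_0)\mu\le z\le\frac43\mu$. In the first row $\mathcal L$
decreases with $z$, and we replace $z$ by $\frac43\mu$. In the other rows
$3.24\alpha z\le\lambda$, so $\mathcal L$ is concave and increasing in $z$,
and we replace $z$ by the concave function $(1+p_0)\mu$. In each row
$\mathcal L$ thereby becomes a concave function of $\mu$ alone. By
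Table~\ref{tab:long} it is positive at both ends of the interval, and hence
on all of it. This contradiction proves Proposition~\ref{prop:chord}.\qed

\appendix
\section{Two scalar estimates}\label{app:scalar}

\subsection{Thin triangles}\label{app:thin}
We show that~\eqref{eq:thin} is impossible. Keep $\theta$ and $\psi$ fixed,
so that $v$ and $\delta$ are proportional to $T$.

First we reduce to $T^2=2.6098$ and $s=1/3$. The left side
of~\eqref{eq:thin} increases with $T$, so we may take $T^2=2.6098(1-y/5)$. We
have $s\le\frac13-1.5y$, and $(v^2-\delta^2)/8$ lies in $[0.87,1.305]$ when
$T^2=2.6098$. Passing to the stated values therefore lowers the first term by
at least $1.3y$. The second term is at most $1$, and it grows by a factor of
at most $(1-y/5)^{-3}\le1+0.7y$. So~\eqref{eq:thin} persists.

With $k=\cos\theta\cos\psi$, its left side can now be rewritten as
\[
 \Bigl(\frac{T^2}4(1+k)-\frac13\Bigr)^2+\frac{T^2}6\sin^2\theta
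 +\frac{T^6}{32}\sin^2\theta\,(1+\cos^2\theta+2k)(2\cos\theta-1)^2 .
\]
Put $h=1-\cos\theta\in[0.0218,0.181]$. The function $\cos(\theta-12^\circ)$
is concave in $h$. Comparison at $\theta=12^\circ$ and $\theta=35^\circ$
gives $\cos\psi\ge\cos(\theta-12^\circ)\ge1.01-h/2$, and so
$k\ge1.01-1.51h+0.5h^2$. The three terms above are then at least
\[
 0.956-1.93h+1.49h^2,\qquad 0.869h-0.435h^2,\qquad 4.44h(1-2h)^3 .
\]
Their sum is at least $0.956-1.07h+h^2+4.44h(1-2h)^3$. This function has
second derivative $2-53.28(1-2h)(1-4h)<0$ on the interval. Its values at the
two ends exceed $1.017$ and $1.003$, so it exceeds $1$ throughout.

\subsection{\texorpdfstring{Proof of~\eqref{eq:slope}}{The slope estimate}}
\label{app:slope}
Here $0.12\le\mu\le0.36$. Since $b>0$, we may assume $\beta\ge0$. For $t=0.3$
we have, after rounding,
\[
 C=1.0225845,\quad \sqrt2S=0.3022551,\quad
 \cos t=0.9553365,\quad \sin t=0.2955202 .
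\]
The left side of~\eqref{eq:growth} minus the right side has derivative at
least $C^2-L\cos^2t>0.12$ with respect to $\delta^2$, whereas
$L\sin^2t<0.09$. By~\eqref{eq:delta1} we may therefore replace
$(\delta,\eta)$ by $(\delta_1,0)$. Put
\[
 Y=\delta_1\cos t+\mu\sin t\le1.6155,\qquad
 Z=\sqrt{(\delta_1C+\sqrt2\mu S)^2-8S^2}.
\]
Taking square roots in~\eqref{eq:growth} gives
\[
 \beta\sin t\le Y-e^{-y/20}Z\le\max(Y-Z,0)+\frac{Yy}{20}.
\]
By~\eqref{eq:p0}, $\delta_1\ge1.611-0.39u^2$. Inserting this in $Y+Z$ gives a
concave lower bound, which exceeds $3.12$ at $\mu=0.12$ and at $\mu=0.36$. So
$Y+Z\ge3.12$. Moreover $\delta_1\mu\ge1.611\mu-0.1404u^2$ and
$\mu^2\ge u^2-0.0145$, whence
\begin{align*}
 Y^2-Z^2&\le0.3654326-0.1330112\,\delta_1^2-0.05352\,\delta_1\mu
   -0.004025\mu^2\\
 &\le0.01836-0.0862\mu+0.1366u^2+0.0695y .
\end{align*}
The last expression is positive, and $3.12\sin t>0.922$. Therefore
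\[
 2.5\beta\le\frac{2.5}{0.922}\bigl(0.01836-0.0862\mu+0.1366u^2+0.0695y\bigr)
   +0.6834y\le b+0.872y .
\]

\end{document}
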